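\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title[Totally Isoparametric Functions]{\textbf{Totally Isoparametric Functions on Closed Manifolds and Exotic Spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which proper isoparametric functions on closed manifolds become totally isoparametric after a change of metric. The only exceptions are the nonstandard functions with two critical points in odd dimensions. In particular, even-dimensional exotic spheres of dimension greater than four carry totally isoparametric functions with two focal points, which answers a question of Qian and Tang. For such focal sets, an exotic $7$-sphere is obstructed exactly at the last step of the isoparametric filtration.
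\end{abstract}

\section{Introduction}

Let $f$ be a non-constant smooth function on a Riemannian manifold $N^{n+1}$, and write $\triangle_jf$ for the $j$-th elementary symmetric function of the eigenvalues of its Hessian. Following Ge, Tang and Yan \cite{GTY}, for $1\leq k\leq n$ one calls $f$ \emph{$k$-isoparametric} if
\begin{equation}\label{def}
|\nabla f|^2=b(f),\qquad \triangle_jf=a_j(f)\quad\text{for }j=1,\dots,k,
\end{equation}
with $b$ smooth and the $a_j$ continuous. The first equation alone defines a \emph{transnormal} function and makes the regular level hypersurfaces parallel. The others say that these hypersurfaces have constant mean curvatures of orders $1,\dots,k$. The case $k=1$ is that of an \emph{isoparametric} function. When $k=n$ all principal curvatures are constant on each regular level, and $f$ is called \emph{totally isoparametric}.

For a fixed symmetric metric these conditions are very restrictive (cf.\ \cite{Chi}, and \cite{DMR}, \cite{LTY} for recent classifications). By Cartan's theorem they are all equivalent in a real space form. In odd-dimensional complex projective spaces they are not, as shown in \cite{GTY}.

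If the metric is allowed to vary, the existence of such functions becomes a problem of differential topology, whose study on exotic spheres was begun by Ge and Tang \cite{GT}. For $k=1$ it was solved by Qian and Tang \cite{QT15}. They proved that a Morse--Bott function with two critical submanifolds, both of codimension at least two, is isoparametric for some metric. Thus every homotopy sphere of dimension greater than four has an isoparametric function with two points as its focal set. They also proved that on an odd-dimensional exotic sphere such a function is never totally isoparametric, and they raised the following question (cf.\ \cite{QT15}, \cite{QT14}):
\begin{quote}
\emph{Does some even-dimensional exotic sphere, of dimension greater than four, admit a metric and a totally isoparametric function with two points as its focal set?}
\end{quote}
The usual source of totally isoparametric functions is not available here, since by Straume \cite{St} the only exotic spheres with cohomogeneity one actions are Kervaire spheres. We will answer this question, together with the corresponding one for arbitrary closed manifolds and focal sets of codimension at least two.

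Let us fix the terminology. Throughout, $N^{n+1}$ is closed and connected, and $n\geq2$.

\begin{defn}
A Morse--Bott function $f$ on $N$ is \emph{admissible} if its critical set consists of a connected minimum set $M_-$ and a connected maximum set $M_+$, both of codimension at least two. It is \emph{standard} if some diffeomorphism $N\to S^{n+1}$ takes its level sets to those of a linear height function.
\end{defn}

The regular levels of an admissible function are all diffeomorphic to one closed connected manifold $M^n$, which is a sphere bundle over each of $M_\pm$. Conversely, every decomposition of $N$ into two linear disk bundles of rank at least two comes from an admissible function.

\begin{thm}\label{total}
An admissible function $f$ on $N^{n+1}$ is totally isoparametric for some metric, with exactly one exception:
\begin{equation}\label{exception}
n \text{ is even},\quad M_\pm \text{ are points},\quad\text{and } f \text{ is not standard.}
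\end{equation}
For $n\neq4$, a function with two critical points and $n$ even satisfies (\ref{exception}) if and only if $N$ is an exotic sphere. Whenever the metric exists, it can be chosen so that $M_\pm$ are totally geodesic and every regular level is curvature-adapted with at most two distinct principal curvatures.
\end{thm}

Here \emph{curvature-adapted} means that the shape operator commutes with the normal Jacobi operator. The non-existence for exotic spheres in (\ref{exception}) is the result of Qian and Tang recalled above. What is new is that there is no other obstruction. For instance, there is none on any even-dimensional manifold, including the simply connected $4$-manifolds with the codimension one foliations classified by Ge and Radeschi \cite{GR}. For spheres we obtain the following.

\begin{cor}\label{spheres}
Let $\Sigma^{n+1}$ be a homotopy sphere, $n\geq5$.
\begin{itemize}
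\item[(i)] If $n+1$ is even, then $\Sigma$ admits a metric and a totally isoparametric function with two points as its focal set.
\item[(ii)] Take any isoparametric family in the round $S^{n+1}$ with at least two distinct principal curvatures. Then $\Sigma$ admits a metric and a totally isoparametric function whose regular levels and focal submanifolds are diffeomorphic to those of the family.
\end{itemize}
\end{cor}

Part (i) applies, for example, to the exotic spheres of dimensions $8$ and $10$ (cf.\ \cite{KM}). For isoparametric functions, part (ii) is due to Ge \cite{Ge}.

The idea that we take from \cite{GTY} is to describe the shape operator by its power sums
$$\rho_j(S):=\tr(S^j),$$
and to impose their constancy one at a time along a parallel family. There the curvature is given, and the Riccati equation restricts the power sums. Here we prescribe the power sums and let the equation determine the curvature. This treats all steps of the filtration at once.

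\begin{defn}
For $2\leq k\leq n$, a \emph{$k$-field} on $M^n$ is a smooth field $A$ of endomorphisms of $TM$, self-adjoint for some metric, such that $A$ is nowhere a multiple of the identity and $\rho_1(A),\dots,\rho_k(A)$ are constant.
\end{defn}

\begin{thm}\label{approx}
Let $f$ be an admissible function with regular level $M^n$, and let $2\leq k\leq n$.
\begin{itemize}
\item[(i)] Suppose that $M$ carries a $k$-field. Let $g$ be any metric for which $f$ is isoparametric, and let $\varepsilon>0$. Then there is a metric $\tilde g$ with
$$e^{-2\varepsilon}g\leq\tilde g\leq e^{2\varepsilon}g$$
for which $f$ is $k$-isoparametric and has the same gradient as for $g$.
\item[(ii)] Suppose that $M$ carries no $k$-field. Then $f$ is $k$-isoparametric for some metric if and only if it is standard.
\end{itemize}
\end{thm}

\begin{rem}
Uniform approximation in (i) cannot be replaced by $C^1$ approximation, because shape operators depend only on the $1$-jet of the metric. Thus, for the functions of \cite{GTY} on complex projective spaces that are not $3$-isoparametric, the Fubini--Study metric is a $C^0$ limit, but not a $C^1$ limit, of metrics making them totally isoparametric.
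\end{rem}

\begin{rem}
The proof of (i) is in the spirit of Chow's theorem on bracket generating distributions \cite{Ch} and of Nash's decomposition of a metric increment into primitive pieces \cite{Na}, though it uses neither. Nash fixes the directions and varies the amplitudes from point to point. Our amplitudes must be constant on each level, so we vary the directions instead.
\end{rem}

It is natural to ask how far an exceptional function can go in the filtration. The next result shows that no fixed step obstructs it in high dimensions, and gives the exact answer in low dimensions.

\begin{thm}\label{steps}
For each $k\geq2$ there is an integer $n_0(k)\geq k$ with the following property. An admissible function on $N^{n+1}$ is $k$-isoparametric for some metric in each of the cases
\begin{itemize}
\item[(i)] $k=2$;
\item[(ii)] $n\geq n_0(k)$;
\item[(iii)] $n\leq6$ and $k=n-1$.
\end{itemize}
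\end{thm}

Combining Theorem \ref{steps} (iii) with Theorem \ref{total}, we get

\begin{cor}
On an exotic $7$-sphere, every Morse function with two critical points is $5$-isoparametric for some metric, and $6$-isoparametric for none.
\end{cor}

We do not know whether (iii) holds for all $n$. By Theorems \ref{total} and \ref{approx}, it would suffice to find an $(n-1)$-field on $S^n$ for each even $n\geq8$. All metrics in this paper are of class $C^\infty$, and we make no claim about real analytic ones.

\section{Paths of metrics with constant power sums}\label{sec-paths}

In this section we show that nearby metrics with proportional volume densities can be joined by a short path whose velocity has prescribed eigenvalues, up to an affine change depending only on time. This is the main step toward Theorem \ref{approx}.

Let $M^n$ be closed and connected. The \emph{velocity} of a smooth path $h_t$ of metrics on $M$ is the endomorphism field $S_t$ defined by
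\begin{equation}\label{velocity}
\dot h_t=2h_t(S_t\,\cdot,\cdot).
\end{equation}
The volume density $\mu_{h_t}$ satisfies $\partial_t\mu_{h_t}=\tr(S_t)\mu_{h_t}$. Two densities will be called \emph{proportional} if their ratio is constant on $M$. We use the distance
$$d(h,h'):=\inf\{\varepsilon>0:\ e^{-2\varepsilon}h\leq h'\leq e^{2\varepsilon}h\}.$$
For an $h$-self-adjoint field $W$, let $\|W\|$ be the largest absolute value of its eigenvalues over $M$. Then $d\big(h,h(e^{2W}\cdot,\cdot)\big)=\|W\|$.

Fix a $k$-field $A$. By the binomial formula its traceless part is again a $k$-field, so we assume that $A$ is traceless and nowhere zero.

\begin{defn}
A path of metrics is \emph{elementary} if it has the form
$$h_t=e^{2\alpha(t)}\,h\big(e^{2\gamma(t)B}\cdot,\cdot\big).$$
Here $\alpha,\gamma$ are smooth real functions, $h$ is a metric, and $B$ is a smooth $h$-self-adjoint field with the same eigenvalues as $A$ at each point. An \emph{$A$-path} is a smooth path on a compact interval which is constant near both ends and elementary on each interval of a finite partition.
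\end{defn}

The velocity of an elementary path is
\begin{equation}\label{elem}
S_t=\alpha'(t)I+\gamma'(t)B.
\end{equation}
Hence, along an $A$-path, $\rho_1(S_t),\dots,\rho_k(S_t)$ are constant on $M$ for each $t$, and $S_t$ commutes with $\dot S_t$. Any finite chain of elementary paths becomes an $A$-path, on any prescribed interval, once each piece is reparametrized to be constant near its ends.

\begin{prop}\label{connect}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. If two metrics $h,h'$ on $M$ have proportional densities and $d(h,h')<\delta$, then they are joined by an $A$-path $h_t$ with $d(h,h_t)<\varepsilon$ for all $t$.
\end{prop}

For the proof, fix a metric $h_*$ for which $A$ is self-adjoint. Let $\mathfrak p$ and $\mathfrak k$ be the bundles of traceless self-adjoint and of skew-adjoint endomorphisms of $(TM,h_*)$.

\begin{lem}\label{span}
There are smooth sections $A_1,\dots,A_L$ of $\mathfrak p$, each with the same eigenvalues as $A$ at every point, and linear bundle maps $\xi_1,\dots,\xi_L:\mathfrak p\to\mathfrak k$, such that
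\begin{equation}\label{rightinv}
\sum_{i=1}^L[\xi_i(Y),A_i]=Y\qquad\text{for all }Y\in\mathfrak p.
\end{equation}
\end{lem}

\begin{proof}
Let $x\in M$. Since $A_x$ is not scalar, $[\mathfrak k_x,A_x]\neq0$. The sum of the spaces
$$[\mathfrak k_x,uA_xu^{-1}]=u[\mathfrak k_x,A_x]u^{-1},\qquad u\in SO(T_xM),$$
is therefore a nonzero invariant subspace of the irreducible $SO(T_xM)$-module $\mathfrak p_x$. So it is all of $\mathfrak p_x$, and finitely many $u$ suffice.

Write each of these as $u=e^{\zeta}$ with $\zeta\in\mathfrak k_x$, and extend $\zeta$ to a smooth section of $\mathfrak k$. For the resulting global fields $e^{\zeta}Ae^{-\zeta}$, the spanning property persists near $x$. By compactness we obtain $A_1,\dots,A_L$ for which the bundle map
$$\mathfrak k^{\oplus L}\to\mathfrak p,\qquad(\zeta_1,\dots,\zeta_L)\mapsto\sum_i[\zeta_i,A_i]$$
is onto at every point. Take $(\xi_1,\dots,\xi_L)$ to be a smooth linear right inverse.
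\end{proof}

\textbf{\emph{Proof of Proposition \ref{connect}.}}
Every metric $h$ can be written as $h_*(U\cdot,U\cdot)$ for a smooth bundle automorphism $U$. Pulling back metrics by $U$ preserves $d$, proportionality of densities, and the class of $A$-paths. It therefore suffices to find $\delta$ for $h=h_*$.

For $Y\in\mathfrak p$ and $s\in\R$, put $A_i(Y):=e^{\xi_i(Y)}A_ie^{-\xi_i(Y)}$ and
\begin{equation}\label{product}
P_s(Y):=e^{sA_L(Y)}e^{-sA_L}\cdots e^{sA_1(Y)}e^{-sA_1}.
\end{equation}
Then $\det P_s(Y)=1$ and $P_s(0)=P_0(Y)=I$. Thus $\log\big(P_s(Y)^*P_s(Y)\big)$ lies in $\mathfrak p$, is smooth in $(s,Y)$, and vanishes at $s=0$. Consequently
$$\Psi_s(Y):=\frac1{2s}\log\big(P_s(Y)^*P_s(Y)\big)$$
extends to a smooth fibre-preserving map $\R\times\mathfrak p\to\mathfrak p$, with
$$\Psi_s(0)=0,\qquad \Psi_0(Y)=\sum_{i=1}^L\big(A_i(Y)-A_i\big).$$
By (\ref{rightinv}), the derivative of $\Psi_0$ along the fibres at $Y=0$ is the identity.

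So the map $(s,Y)\mapsto(s,\Psi_s(Y))$ fixes the compact set $\{0\}\times(\text{zero section})$ pointwise, and is a local diffeomorphism along it. It is therefore a diffeomorphism between two neighborhoods of this set. We obtain $\eta>0$ such that, for $0<s\leq\eta$ and every smooth section $Z$ of $\mathfrak p$ with $\|Z\|\leq\eta$, there is a smooth section $Y$ with $\Psi_s(Y)=Z$.

Now fix $s\in(0,\eta]$ with $2Ls\|A\|<\varepsilon/2$, and set $\delta:=\min\{s\eta,\varepsilon\}/2$. If $h'$ is as in the statement, then
$$h'=e^{2a}h_*(e^{2W}\cdot,\cdot),$$
where $a$ is a constant, $W$ is a section of $\mathfrak p$, and $\|aI+W\|<\delta$. Taking the trace gives $|a|<\delta$, whence $\|W\|<2\delta\leq s\eta$. Solve $\Psi_s(Y)=W/s$ and let $P:=P_s(Y)$. Then $P^*P=e^{2W}$, that is,
$$h'=e^{2a}h_*(P\cdot,P\cdot).$$

By (\ref{product}), $P=e^{s_{2L}C_{2L}}\cdots e^{s_1C_1}$, where $s_j=\pm s$ and each $C_j$ is a section of $\mathfrak p$ with the eigenvalues of $A$. Define
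$$U_0:=I,\quad U_j:=e^{s_jC_j}U_{j-1},\quad h^{(j)}:=h_*(U_j\cdot,U_j\cdot),\quad B_j:=U_{j-1}^{-1}C_jU_{j-1}.$$
The field $B_j$ is $h^{(j-1)}$-self-adjoint, and
$$h^{(j-1)}\big(e^{2\gamma B_j}\cdot,\cdot\big)=h_*\big(e^{\gamma C_j}U_{j-1}\cdot,\ e^{\gamma C_j}U_{j-1}\cdot\big).$$
As $\gamma$ runs from $0$ to $s_j$, this is an elementary path from $h^{(j-1)}$ to $h^{(j)}$, staying within $s\|A\|$ of its starting point. These $2L$ paths, followed by a rescaling, lead from $h_*$ to $h'$. They stay within $2Ls\|A\|+|a|<\varepsilon$ of $h_*$. \hfill$\Box$

\section{Isoparametric functions on double disk bundles}

We now realize the paths of Section \ref{sec-paths} as families of parallel hypersurfaces, and prove Theorems \ref{approx} and \ref{total}.

Let $f$ be admissible and transnormal for a metric $g$. By Wang \cite{Wa}, its regular levels are the tubes around $M_-$, and also around $M_+$. Let $t$ be the distance to $M_-$, and let $\ell$ be its value on $M_+$. The normal geodesics give an identification
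\begin{equation}\label{normal}
N\setminus(M_-\cup M_+)=(0,\ell)\times M,\qquad g=dt^2+h_t,\qquad f=\varphi(t),
\end{equation}
and they identify $M$ with the unit normal bundle of each of $M_\pm$. The velocity $S_t$ of $h_t$ is the shape operator of $\{t\}\times M$ with respect to $-\partial_t$. By the Riccati equation, the normal Jacobi operator is
\begin{equation}\label{riccati}
R(\,\cdot\,,\partial_t)\partial_t=-\dot S_t-S_t^2.
\end{equation}
The following is \cite[Lemma 2.1]{GTY}, stated in terms of power sums.

\begin{lem}\label{criterion}
The function $f$ is $k$-isoparametric if and only if $\rho_1(S_t),\dots,\rho_k(S_t)$ are constant on $M$ for every $t\in(0,\ell)$.
\end{lem}

\begin{proof}
The Hessian of $f$ is $\varphi'S_t\oplus\varphi''$, and $\varphi'\neq0$. By Newton's identities, the condition on the power sums holds exactly when $\triangle_1f,\dots,\triangle_kf$ are constant on the regular levels. By continuity they are then constant on $M_\pm$ as well, and are continuous functions of $f$.
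\end{proof}

Near the critical sets we will use connection metrics. Let $E$ be a Euclidean vector bundle of rank $m\geq2$, with a metric connection, over a Riemannian manifold. In polar coordinates its connection metric is
\begin{equation}\label{model}
dr^2+h^{hor}+r^2h^{ver},
\end{equation}
where $h^{hor}$ and $h^{ver}$ are the horizontal and vertical parts of the induced metric on the unit sphere bundle. This metric is smooth on $E$. The zero section is totally geodesic, being the fixed set of $v\mapsto-v$. The velocity of $h^{hor}+r^2h^{ver}$ is $r^{-1}\Pi$, where $\Pi$ is the vertical projection. It has constant eigenvalues and trace $(m-1)/r$.

For completeness we include the proof of the existence theorem of Qian and Tang \cite{QT15}.

\begin{lem}\label{QT}
Every admissible function is isoparametric for some metric.
\end{lem}

\begin{proof}
By the Morse--Bott lemma, $M_\pm$ have Euclidean tubular neighborhoods on which $f=f(M_\pm)\mp r^2$. Equip them with metrics (\ref{model}), so that $|\nabla f|^2=4|f-f(M_\pm)|$ there. Choose a smooth function $b$, positive inside the interval $f(N)$, which agrees with these expressions near its ends. Define $t$ by $dt=df/\sqrt{b(f)}$ and $t|_{M_-}=0$, and let $\ell:=t|_{M_+}$. Then $t=r$ near $M_-$ and $t=\ell-r$ near $M_+$.

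Extend the fields $\pm\partial_r$ to a vector field on $N\setminus(M_-\cup M_+)$ on which $dt$ equals $1$. Its flow gives a product structure $(0,\ell)\times M$, in which the two metrics have the form $dt^2+h_t$. Near the two ends, the densities of $h_t$ are proportional to fixed probability densities $\mu_-$ and $\mu_+$ on $M$. By Moser's theorem \cite{Mo}, these differ by a diffeomorphism isotopic to the identity. After changing the product structure by this isotopy on a middle interval, we have $\mu_-=\mu_+=:\mu$.

Extend $h_t$ smoothly to all $t\in(0,\ell)$. Change each $h_t$ conformally so that its density becomes $v(t)\mu$, where $v(t)$ is its volume. This has no effect near the ends. For the metric $dt^2+h_t$ we have $|\nabla f|^2=b(f)$ and $\tr S_t=v'/v$, so Lemma \ref{criterion} applies.
\end{proof}

Now let $g$ be any metric for which $f$ is isoparametric. Give the normal bundles of $M_\pm$ the connection metrics determined by $g$. Transfer them to $N$ by the normal exponential maps. In the coordinates (\ref{normal}) they take the form $dt^2+\hat h^\pm_t$, with $r=t$ and $r=\ell-t$ respectively. They agree with $g$ at the points of $M_\pm$, so
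\begin{equation}\label{close}
d(\hat h^-_t,h_t)\to0\ \text{ as }t\to0,\qquad d(\hat h^+_t,h_t)\to0\ \text{ as }t\to\ell.
\end{equation}

\begin{lem}\label{densities}
All the metrics $h_t$, $\hat h_t^-$, $\hat h_t^+$ have proportional densities.
\end{lem}

\begin{proof}
Each of the three paths has a velocity whose trace depends only on $t$. Hence the densities within each path are proportional. It follows that $\mu_{\hat h^-_t}/\mu_{h_t}=u(x)w(t)$ for some functions $u$ on $M$ and $w$ of $t$. By (\ref{close}) this ratio tends to $1$ as $t\to0$, so $u$ is constant. The same argument applies to $\hat h^+_t$.
\end{proof}

When $M_\pm$ are points $p_\pm$, the product structure (\ref{normal}) defines a \emph{gluing map} $\phi$ from the unit sphere of $T_{p_-}N$ to that of $T_{p_+}N$.

\begin{lem}\label{standard}
If $\phi$ is isotopic to an isometry, then $f$ is standard. A standard function is totally isoparametric for a round metric whose parallels are its levels.
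\end{lem}

\begin{proof}
Changing the product structure by the isotopy on a middle interval, we may assume that $\phi$ is an isometry, hence linear. Identify $M$ with the unit sphere of $T_{p_-}N$. The map
$$(t,v)\mapsto\big(\sin(\pi t/\ell)\,v,\ -\cos(\pi t/\ell)\big)$$
then extends to a diffeomorphism $N\to S^{n+1}$, as one sees in normal coordinates at $p_\pm$. So $f$ is standard.

A standard $f$ is a rotationally invariant smooth function on $S^{n+1}$. It is thus a smooth function $\psi(y)$ of the height $y\in[-1,1]$. Since $f$ has only two critical points and they are nondegenerate, $\psi'$ has no zero on $[-1,1]$. Hence $|\nabla f|^2=\psi'(y)^2(1-y^2)$ is a smooth function of $f$, and Lemma \ref{criterion} applies.
\end{proof}

\textbf{\emph{Proof of Theorem \ref{approx} (i).}}
Let $A$ be a traceless $k$-field, and let $\delta<\varepsilon/2$ be given by Proposition \ref{connect} for $\varepsilon/2$. By (\ref{close}) there is a small $r_0\in(0,\ell/4)$ such that
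$$d(\hat h_t^-,h_t)<\delta/3\ \text{ for }t\leq2r_0,\qquad d(\hat h_t^+,h_t)<\delta/3\ \text{ for }t\geq\ell-2r_0.$$
Choose a partition $r_0=t_0<t_1<\dots<t_q=\ell-r_0$ with $t_1\leq2r_0$ and $t_{q-1}\geq\ell-2r_0$. Take it so fine that $d(h_t,h_{t'})<\delta/3$ whenever $t,t'$ lie in the same subinterval. Put
$$\bar h_1:=\hat h^-_{t_1},\qquad \bar h_i:=h_{t_i}\ \ (1<i<q-1),\qquad \bar h_{q-1}:=\hat h^+_{t_{q-1}}.$$
Consecutive metrics $\bar h_i$ are at distance less than $\delta$, and their densities are proportional by Lemma \ref{densities}. Define a path $\tilde h_t$, $0<t<\ell$, as follows.
\begin{itemize}
\item[a)] On $(0,t_1]$ let $\tilde h_t:=\hat h^-_{\sigma(t)}$. Here $\sigma$ is smooth, is the identity on $(0,t_0]$, maps $[t_0,t_1]$ into itself, and equals $t_1$ near $t_1$.
\item[b)] On $[t_i,t_{i+1}]$, for $1\leq i\leq q-2$, let $\tilde h_t$ be an $A$-path from $\bar h_i$ to $\bar h_{i+1}$ given by Proposition \ref{connect}.
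\item[c)] On $[t_{q-1},\ell)$ reparametrize $\hat h_t^+$ as in a).
\end{itemize}
This path is constant near each of $t_1,\dots,t_{q-1}$, so it is smooth. The metric $\tilde g:=dt^2+\tilde h_t$ agrees with the connection metrics near $M_\pm$, so it is smooth on $N$. The triangle inequality gives $d(\tilde h_t,h_t)<\varepsilon/2+\delta<\varepsilon$ for all $t$.

The gradient of $f$ is $\varphi'(t)\partial_t$ for both metrics, so $f$ is transnormal for $\tilde g$ with the same function $b$. In a) and c) the velocity of $\tilde h_t$ is a function of $t$ times a vertical projection. In b) it has the form (\ref{elem}). In all cases its first $k$ power sums are constant on $M$, and Lemma \ref{criterion} completes the proof. \hfill$\Box$

\medskip
\textbf{\emph{Proof of Theorem \ref{approx} (ii).}}
One direction is Lemma \ref{standard}. For the other, let $f$ be $k$-isoparametric for $g=dt^2+h_t$. The traceless part of $S_t$ has squared norm $\rho_2(S_t)-\rho_1(S_t)^2/n$, which is constant on $M$. If it were nonzero for some $t$, then $S_t$ would be a $k$-field. Hence every $S_t$ is a constant multiple of the identity, and $h_t=w(t)^2h$ for a fixed metric $h$.

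Evaluating (\ref{close}) on a vertical vector shows that $w(t)/t$ has a finite positive limit as $t\to0$. If $\dim M_->0$, then evaluating on a horizontal vector shows that $w(t)$ has a positive limit, a contradiction. So $M_-$ is a point, and by (\ref{close}) $h$ is a constant multiple of the metric of its unit tangent sphere. The same holds for $M_+$. The gluing map is therefore a homothety between unit spheres, hence an isometry. By Lemma \ref{standard}, $f$ is standard. \hfill$\Box$

\medskip
\textbf{\emph{Proof of Theorem \ref{total}.}}
The eigenvalues of an $n$-field are constant and not all equal, so its eigenspaces are subbundles. Conversely, the orthogonal projection onto a subbundle of rank strictly between $0$ and $n$ is an $n$-field. Thus $M$ carries an $n$-field exactly when $TM$ has such a subbundle.

If one of $M_\pm$ has positive dimension, the vertical distribution of the sphere bundle $M\to M_\pm$ is such a subbundle. If both are points and $n$ is odd, then $M=S^n$ has a nowhere vanishing vector field. In these cases Lemma \ref{QT} and Theorem \ref{approx} (i) give the required metric.

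To obtain the additional properties, take for $A$ the traceless part of a projection. In the metric constructed above, $M_\pm$ are totally geodesic. Each $S_t$ has at most two eigenvalues and commutes with $\dot S_t$. By (\ref{riccati}), the levels are curvature-adapted.

Now let $M_\pm$ be points and $n$ even. We use the Euler class, as in \cite{QT15}. If $TS^n=E\oplus E'$ with both ranks positive, then $E$ and $E'$ are orientable, and their Euler classes lie in vanishing cohomology groups. This contradicts $\chi(S^n)=2$. So there is no $n$-field, and by Theorem \ref{approx} (ii) the metric exists if and only if $f$ is standard. In that case the round metric has the additional properties.

It remains to interpret (\ref{exception}) for $n\neq4$. If $f$ is standard, then $N$ is diffeomorphic to $S^{n+1}$. Conversely, suppose that $N$ is diffeomorphic to $S^{n+1}$. Let $\phi$ be the gluing map of a metric from Lemma \ref{QT}, so that $N=D^{n+1}\cup_\phi D^{n+1}$. Identify the two unit spheres with $S^n$ isometrically in such a way that $\phi$ preserves orientation. For $n\geq5$, gluing induces an isomorphism from $\pi_0\mathrm{Diff}^+(S^n)$ to the group of homotopy $(n+1)$-spheres (\cite{Sm62}, \cite{Ce}). For $n=2$, $\mathrm{Diff}^+(S^2)$ is connected (\cite{Sm59}). In both cases $\phi$ is isotopic to the identity, and $f$ is standard by Lemma \ref{standard}. \hfill$\Box$

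\medskip
\textbf{\emph{Proof of Corollary \ref{spheres}.}}
By \cite{Sm62}, $\Sigma$ has a Morse function with two critical points. So (i) follows from Theorem \ref{total}.

For (ii) we use the regluing of \cite{Ge}. Write $\Sigma=D^{n+1}\cup_\phi D^{n+1}$, where $\phi$ is the identity outside a disk in $S^n$. The given family consists of the levels of an admissible function on $S^{n+1}$ whose critical sets have positive dimension (\cite{Mu}). Cut $S^{n+1}$ along a regular level, and reglue by a copy of $\phi$ supported in a disk of that level. The result is $S^{n+1}\#\Sigma\cong\Sigma$, and it inherits an admissible function with the same levels. Theorem \ref{total} applies to this function. \hfill$\Box$

\section{The filtration on odd-dimensional exotic spheres}

This section is devoted to Theorem \ref{steps}. By Lemma \ref{QT} and Theorem \ref{approx} (i), it suffices to construct $k$-fields. In view of Theorem \ref{total}, the case of interest is that of an even-dimensional sphere $M$.

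We will use the classical codimension count for multiple eigenvalues (cf.\ \cite{FRS}). The real symmetric $n\times n$ matrices whose distinct eigenvalues have multiplicities $m_1,\dots,m_r$, in increasing order, form a submanifold of codimension
\begin{equation}\label{codim}
\sum_{i=1}^r\Big(\frac{m_i(m_i+1)}2-1\Big).
\end{equation}
Its normal space at a point consists of the traceless symmetric operators on the eigenspaces. By transversality, a generic self-adjoint field on $M^n$ avoids all of these strata that have codimension greater than $n$.

\medskip
\textbf{\emph{Proof of Theorem \ref{steps} (i) and (ii).}}
For $n=2$ there is no exception in Theorem \ref{total}. For $n\geq3$ the scalar matrices have codimension greater than $n$. So there is a nowhere zero traceless self-adjoint field, and dividing it by its pointwise Euclidean norm gives a $2$-field. This proves (i).

For (ii), let $m:=\lceil\sqrt{2n}\,\rceil+1$, so that $m(m+1)/2-1>n$. By (\ref{codim}) there is a self-adjoint field $B$ whose eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ always have multiplicity less than $m$. By compactness there is $\epsilon>0$ such that $\lambda_j-\lambda_i\geq\epsilon$ on $M$ whenever $j-i\geq m$. Choose a smooth function $\psi:\R\to[0,1]$ equal to $0$ on $(-\infty,-\epsilon]$ and to $1$ on $[\epsilon,\infty)$. Put
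$$\psi_x(u):=\frac1n\tr\psi(uI-B_x),\qquad C_x:=\psi_x(B_x).$$
Both expressions are smooth in all their variables, as one sees by cutting off the functions involved and applying Fourier inversion. The eigenvalues of $C$ are
$$c_i=\frac1n\sum_j\psi(\lambda_i-\lambda_j)\in[0,1].$$
The terms with $j\leq i-m$ equal $1$, and those with $j\geq i+m$ vanish. So $|c_i-i/n|\leq m/n$, and
\begin{equation}\label{moments}
\Big|\frac1n\rho_j(C)-\frac1{j+1}\Big|\leq\frac{jm+1}n\qquad\text{for all }j\geq1.
\end{equation}

We now correct the first $k$ power sums exactly. For $a=(a_0,\dots,a_{k-1})\in\R^k$ let $p_a(u):=u+\sum_l a_lu^l$. If $\omega$ is a probability measure on $[0,1]$, then for $1\leq j\leq k$
$$\int p_a^j\,d\omega=F_j(a,y),$$
where $F_j$ is a polynomial independent of $\omega$, and $y\in\R^{k^2}$ is the vector of the first $k^2$ moments of $\omega$. Let $y^0$ be the moment vector of Lebesgue measure. Then
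$$F_j(0,y^0)=\frac1{j+1},\qquad\frac{\partial F_j}{\partial a_l}(0,y^0)=\frac j{j+l}.$$
This Jacobian is a Hilbert matrix with rescaled rows, so it is invertible. Hence there is a smooth map $y\mapsto a(y)$, on a neighborhood of $y^0$ depending only on $k$, with $F_j(a(y),y)=1/(j+1)$ for $j\leq k$.

By (\ref{moments}), once $n$ exceeds a bound $n_0(k)$, the vector $y(x):=\big(\rho_j(C_x)/n\big)_{j\leq k^2}$ lies in this neighborhood for every $x$. The smooth field $A_x:=p_{a(y(x))}(C_x)$ then satisfies
$$\rho_j(A)=\frac n{j+1},\qquad j=1,\dots,k.$$
It is nowhere scalar, since $\rho_2(A)/n-(\rho_1(A)/n)^2=1/12$. So $A$ is a $k$-field. \hfill$\Box$

\medskip
For (iii) we need a finer construction. Say that the $i$-th \emph{gap} of a symmetric matrix is \emph{closed} if $\lambda_i=\lambda_{i+1}$. Let $X_n$ be the set of symmetric $n\times n$ matrices whose closed gaps all have indices of the same parity. It is open and invariant under conjugation by $O(n)$.

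\begin{lem}\label{cheb}
Let $n\geq4$ be even. If $M^n$ has a continuous self-adjoint field $B$ with values in $X_n$, then it has an $(n-1)$-field.
\end{lem}

\begin{proof}
Since $X_n$ is open, we may assume that $B$ is smooth. Let $Z_{odd}$ and $Z_{even}$ be the sets where some odd gap, respectively some even gap, is closed. They are disjoint and closed. Choose a smooth $\beta:M\to[0,\pi]$ equal to $\pi$ near $Z_{odd}$ and to $0$ near $Z_{even}$. Put
$$\theta_i:=\frac{(i-1)\pi+\beta}n\quad(i\text{ odd}),\qquad\theta_i:=\frac{i\pi-\beta}n\quad(i\text{ even}).$$
Where $B$ has simple spectrum, let $A$ act on its $i$-th eigenline as $\cos\theta_i$.

Near $Z_{odd}$ we have $\theta_{2j-1}=\theta_{2j}=(2j-1)\pi/n$, and all even gaps of $B$ are open. There we define $A$ to be $\cos\theta_{2j}$ on the smooth plane bundle belonging to $\lambda_{2j-1},\lambda_{2j}$. Near $Z_{even}$ we proceed in the same way with the pairs $\lambda_{2j},\lambda_{2j+1}$ and the two extreme eigenlines. The definitions agree on overlaps, so $A$ is smooth.

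The characteristic polynomial of $A$ is $2^{1-n}\big(T_n(u)-\cos\beta\big)$, where $T_n$ is the Chebyshev polynomial. Only its constant term varies on $M$. So $\rho_1(A),\dots,\rho_{n-1}(A)$ are constant by Newton's identities. The eigenvalues have multiplicity at most two, so $A$ is nowhere scalar.
\end{proof}

\begin{lem}\label{homotopy}
The complement of $X_4$ has codimension $5$. The space $X_6$ is $2$-connected, and $2\pi_3(X_6)=0$.
\end{lem}

\begin{proof}
A matrix outside $X_4$ has an eigenvalue of multiplicity at least three, so the first claim follows from (\ref{codim}).

The complement of $X_6$ consists of the strata $(2,1,2,1)$ and $(1,2,1,2)$, of codimension $4$, together with strata of higher codimension. By general position $X_6$ is $2$-connected. Moreover, $\pi_3(X_6)=H_3(X_6)$ is generated by small spheres in the normal spaces of the two strata of codimension $4$.

Let $\Lambda$ be a point of one of them. Take $u\in SO(6)$ which is a reflection on one eigenplane of $\Lambda$, is $-1$ on one eigenline, and is the identity on the other eigenspaces. Conjugation by $u$ fixes $\Lambda$ and reverses the orientation of the normal space. It is also homotopic to the identity of $X_6$. So each generator equals its own negative.
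\end{proof}

\begin{prop}\label{S6}
The sphere $S^6$ has a continuous self-adjoint field with values in $X_6$.
\end{prop}

\begin{proof}
Identify $\R^6$ with $\C^3=\C_1\oplus\C_2\oplus\C_3$, and let $T_j$ be the circle rotating $\C_j$. Write $T_J:=\prod_{j\in J}T_j$ and $T:=T_1\times T_2\times T_3$. These groups act on $X_6$ by conjugation. Diagonal matrices are taken with respect to the standard real basis. Let $A_0\in X_6$ act on $\C_j$ as multiplication by $j$.

For $w\neq0$ let $r_w$ be the reflection in the real hyperplane $w^\perp$. In stereographic coordinates, the clutching map of $TS^6$ is $w\mapsto r_w$. Taking the field $A_0$ on one hemisphere, we must show that $w\mapsto r_wA_0r_w$ is null-homotopic as a map $S^5\to X_6$.

Let $D:=\{|z_1|,|z_2|,|z_3|\leq1\}$, and put $w(z)_j:=\max\{0,|z_j|-\frac12\}\,z_j$. On $\partial D$ the map $w$ is homotopic in $\C^3\setminus\{0\}$ to the inclusion. So it suffices to extend the $T$-equivariant map
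$$\tau:\partial D\to X_6,\qquad\tau(z):=r_{w(z)}A_0r_{w(z)},$$
to $D$. For $J\subset\{1,2,3\}$ let
$$D_J:=\{z\in D:\ |z_j|\geq\tfrac12\text{ for }j\in J,\ \ |z_i|\leq\tfrac12\text{ for }i\notin J\}.$$
We extend over these pieces in order of increasing $|J|$.

\smallskip
(a) \emph{$|J|\leq1$.} On $D_J\cap\partial D$ the vector $w(z)$ lies in one of the lines $\C_j$, so $\tau=A_0$ there. Extend by the constant $A_0$.

\smallskip
(b) \emph{$J=\{j,l\}$, with remaining index $i$.} Two different pieces of this kind meet only inside the pieces of (a). We have
$$D_J=T_J\times Q\times\Delta,\qquad Q:=[\tfrac12,1]^2,\qquad\Delta:=\{|z_i|\leq\tfrac12\}.$$
The map is already defined on $T_J\times\partial Q\times\Delta$. There it is $T_J$-equivariant and independent of $z_i$, so it is determined by a loop $\gamma:\partial Q\to X_6$. This loop equals $A_0$ on the two inner sides of $Q$, and $r_wA_0r_w$ on the two outer sides. Its values commute with $T_i$.

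Let $X'\subset X_6$ consist of the matrices preserving $\C_i$. We claim that $\gamma$ extends to a map $\Gamma:Q\to X'$.

Replace $A_0$, in the definition of $\gamma$, by any diagonal $\Lambda\in X_6$. We still obtain a continuous loop $\gamma_\Lambda$ in $X'$, because $r_w$ is diagonal at the two corners where an inner side meets an outer side. The diagonal matrices in $X_6$ form a path-connected set, since the excluded ones lie in finitely many subspaces of codimension two. Hence $\gamma$ is freely homotopic in $X'$ to every $\gamma_\Lambda$.

Take $\Lambda=\Lambda'\oplus\mathrm{diag}(c,c+1)$, where the second block acts on $\C_i$, the block $\Lambda'$ has distinct entries, and $c$ is large. The $4\times4$ block of $\gamma_\Lambda$ is a loop in $X_4$ that does not depend on $c$. By Lemma \ref{homotopy} it bounds a disk in $X_4$. If $c$ exceeds all eigenvalues occurring on this disk, then adding the second block gives a disk in $X'$. This proves the claim.

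Let $R_\theta\in T_i$ be the rotation by $\theta$. Define $G:\partial(Q\times\Delta)\to X_6$ by
$$G(q,z)=\gamma(q)\ \text{ for }q\in\partial Q,\qquad G\big(q,\tfrac12e^{\sqrt{-1}\theta}\big)=R_\theta\Gamma(q)R_\theta^{-1}\ \text{ for }q\in Q.$$
The two formulae agree where both apply, since $\gamma$ commutes with $T_i$. As $R_\pi$ commutes with every element of $X'$, we have $G(q,-z)=G(q,z)$. So $G$ factors through the self-map $(q,z)\mapsto(q,2z^2)$ of the $3$-sphere $\partial(Q\times\Delta)$, which has degree two. By Lemma \ref{homotopy}, $G$ is null-homotopic.

Extend $G$ over $Q\times\Delta$, and then over $D_J$ by $T_J$-equivariance. On the face $|z_i|=\frac12$ the result is equivariant under all of $T$.

\smallskip
(c) \emph{$J=\{1,2,3\}$.} Here $D_J=T\times[\frac12,1]^3$, and the map is already defined and $T$-equivariant on the boundary. Since $\pi_2(X_6)=0$, it extends over the cube $[\frac12,1]^3$, and then over $D_J$ by equivariance.
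\end{proof}

\textbf{\emph{Proof of Theorem \ref{steps} (iii).}}
By Theorem \ref{total}, only the cases $M=S^4$ and $M=S^6$ need to be considered. On $S^4$ a generic self-adjoint field takes values in $X_4$, by Lemma \ref{homotopy}. On $S^6$ a field with values in $X_6$ is given by Proposition \ref{S6}. In both cases Lemma \ref{cheb} provides an $(n-1)$-field, and the conclusion follows from Lemma \ref{QT} and Theorem \ref{approx} (i). \hfill$\Box$

\end{document}
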